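# Online Search With an Unreliable Sensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *linear search*, also called the *cow path* problem, a searcher walks on an unbounded line until it finds a hidden target. It is charged the ratio between the length of its walk and the distance of the target. Gal proposed in 1980 the version in which each visit reveals the target only with probability $p$. The best *monotone* strategy, that is, the best zig-zag whose turning points move steadily outwards, has competitive ratio $8/p+p/(2-p)$. Alpern and Gal conjectured that an optimal strategy must be monotone. The analogous statement is known to fail on the half-line, but the conjecture itself has remained open.

We disprove the conjecture for every $p\in(0,1)$. We give one explicit deterministic strategy and analyze it in three regimes: i) for arbitrary $p$, it beats every monotone strategy by at least $8(1-p)/3$; ii) as $p\to1$, its ratio is $9+2(1-p)+O((1-p)^2)$; and iii) as $p\to0$, its ratio is $8/p-4+O(p)$. We prove that both expansions are optimal, the second even among randomized strategies. The strategy is built from the shifted geometric sequences used in searching with a hint.

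## 1 Introduction

A searcher can pass over the object it seeks without noticing it. An aircraft may fly over a life raft, and a detector may miss a buried cable. With such a sensor no part of the domain is ever cleared for good, and the searcher must divide its time between new ground and ground it has already covered.

The simplest unbounded domain in which to study this tension is the line. In the linear search problem of Bellman [8] and Beck [6], a unit-speed searcher starts at a *root* $O$ and looks for an immobile target. The *competitive ratio* of a strategy is the worst-case ratio of the search time to the distance of the target from $O$. With a perfect sensor, the optimal deterministic ratio is 9, attained by doubling the search depth at every turn [7].

This result has been extended to the *star* of $m$ rays that meet at the root [11, 5], to randomized strategies [11, 14, 13], and to teams in which some searchers are faulty [10, 15]. More recent work gives the searcher a possibly incorrect *hint* about the target [2, 3], or limits its number of random bits [17].

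### 1.1 Searching with an unreliable sensor

We consider the model of Gal [11], known as *$p$-faulty search*. Each visit to the target detects it with a known probability $p\in(0,1)$, independently of all other visits. Throughout, $q=1-p$. Let $E(x)$ be the expected time at which a strategy $S$ detects a target at $x$, and let $|x|$ be the distance of $x$ from $O$. With the usual convention that the target is not arbitrarily close to the root, we define

$$\mathrm{cr}(S)=\sup_{|x|>1}\frac{E(x)}{|x|}.$$

We write $C_m(p)$ and $R_m(p)$ for the infimum of this ratio on the $m$-ray star, over deterministic and randomized strategies respectively. The line is the case $m=2$, and the half-line is the case $m=1$.

A strategy on the line is *monotone* if it turns only at distances $x_1,x_2,\ldots$, alternately on the two sides of $O$, with $x_{i+2}\ge x_i$. The best ratio of a monotone strategy is

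$$M(p)=\frac8p+\frac{p}{1+q},$$

and Alpern and Gal [1] conjectured that an optimal strategy must be monotone (see also the formulation in [9]).

The closest previous work is that of Bonato, Georgiou, MacRury and Prałat [9]. They showed that monotone strategies are suboptimal on the *half-line*, by adding short reversals to the part of each iteration that covers new ground; see [12] for a recent account. To our knowledge, the conjecture on the line has not been resolved, and the optimal ratio has not been determined up to an additive $o(1)$ for small $p$ on any star.

### 1.2 Contribution

We give an explicit deterministic strategy on the line whose competitive ratio is at most

$$U(p)=\frac8p-5+\frac{6}{1+q}+q^2-3q^3 .$$

Our results fall into three regimes.

• *The detection probability is arbitrary.* We have $U(p)\le M(p)-8q/3$. The conjecture of Alpern and Gal is therefore false for every $p\in(0,1)$ (Theorem 3 and Corollary 4).

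• *The detection probability is close to 1.* Every deterministic strategy has ratio greater than $9+2pq$. Hence $C_2(p)=9+2q+O(q^2)$, whereas $M(p)=9+6q+O(q^2)$ (Theorem 6).

• *The detection probability is close to 0.* Both $C_2(p)$ and $R_2(p)$ equal $8/p-4+O(p)$, whereas $M(p)=8/p+O(p)$. More generally, both optimal ratios on the $m$-ray star equal $4m/p-2m+O(mp)$, for every $m\ge1$ (Corollary 8 and Theorem 9).

The table illustrates the bounds on the line. They do not meet for intermediate $p$, and we leave the exact value of $C_2(p)$ open.

| $p$ | best monotone | our upper bound | our lower bound |
|---|---|---|---|
| 0.99 | 9.061 | 9.022 | 9.019 |
| 0.9 | 9.707 | 9.351 | 9.180 |
| 0.5 | 16.333 | 14.875 | 11.656 |
| 0.1 | 80.053 | 76.781 | 75.947 |
| 0.01 | 800.005 | 796.085 | 795.994 |

The idea behind the strategy comes from the work of Angelopoulos [2] on searching with a hint, which adapts a bidding algorithm of [4]. A geometric strategy is at its worst just beyond a turning point. To remove this weakness, [2] interleaves many shifted copies of one geometric sequence, and a hint names the copy that suits the target. Our searcher has no hint. However, it must come back to every point infinitely often, so it can use *a different shifted copy on each return*. Later returns matter less, and so we space the shifts unevenly, according to their weight in the expected detection time.

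We implement each shift by a short reversal, a device we take from [9]. The reversals there lie in new ground, whereas ours are placed at every scale of the ground already searched. For small $p$, these additional reversals cover almost all of the targets that need help.

The lower bounds make no assumption on the shape of the trajectory. For $p$ close to 1, we reduce an arbitrary strategy to three linear inequalities and bound the growth rate of their solutions, in the spirit of the growth arguments in [11, 2]. For $p$ close to 0, we combine two classical tools: the target density $1/x^2$ [7, 11], and the relaxation in which search effort is allocated with no travel cost [16].

## 2 Preliminaries

The searcher learns nothing before it detects the target. A deterministic strategy is thus a fixed unit-speed trajectory starting at $O$, with finitely many turns in each bounded time interval. A randomized strategy is a distribution over such trajectories. When the ray is clear from context, we identify a point with its distance from $O$.

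Let $t_k(x)$ be the time of the $k$-th visit to $x$, with $t_k(x)=\infty$ if there is none. Let $N_\tau(x)$ be the number of visits up to time $\tau$. Then

$$E(x)=\sum_{k\ge1}pq^{k-1}t_k(x)=\int_0^\infty q^{N_\tau(x)}\,d\tau. \tag{1}$$

Targets located exactly at a turning point can be ignored. Indeed, for such an $x$ and almost every $\tau$, the number $N_\tau(x)$ is the mean of the values of $N_\tau$ immediately on the two sides of $x$. By convexity and Fatou's lemma, $E(x)$ is at most the mean of the two one-sided lower limits of $E$ at $x$.

The following fact is known [1]. We include a proof so that our refutation of the conjecture is self-contained.

**Proposition 1.** *Every monotone strategy on the line has competitive ratio at least $M(p)$.*

*Proof.* Suppose that the ratio $C$ is finite, so that $x_i\to\infty$. Let $u_i=x_1+\cdots+x_i$, and fix $i_0\ge2$ such that $x_i>1$ for all $i\ge i_0$. A target $x$ just beyond the $i$-th turning point has $t_k(x)\ge2u_{i+k}-(-1)^kx$. Put $C'=C-p/(1+q)$. Letting $x\downarrow x_i$ in (1), we obtain

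$$2\sum_{k\ge1}pq^{k-1}u_{i+k}\le C'(u_i-u_{i-1})\qquad(i\ge i_0).$$

Let $z=\inf_{i\ge i_0}u_i/u_{i-1}\ge1$. Since $u_{i+k}\ge z^ku_i$, we must have $qz<1$ and $2pz/(1-qz)\le C'(1-u_{i-1}/u_i)$. Taking the infimum over $i$ gives

$$2p\le C'\,(1-1/z)(1/z-q)\le C'p^2/4.$$

Hence $C'\ge8/p$. ∎

The bound is attained by the geometric strategy $x_i=b^i$ with $b=2/(1+q)$.

## 3 Detection probability is arbitrary

This section presents the strategy and the refutation of the conjecture. We define the strategy on the $m$-ray star, since we will need this generality in Section 5.1. Given a base $b>1$, let

$$B=b^m,\qquad \rho=q^2B,\qquad A=\frac{p(1+qb)}{1-\rho},\qquad \gamma=(1-q^2)\Big(1-\frac1A\Big).$$

If $\rho<1$, then $A>1$, because $p(1+qb)-(1-\rho)\ge q(b-1)>0$. Hence $0<\gamma<1$. We call $b$ *admissible* if $\rho<1$ and $1/(1-\gamma)\le B$. For admissible $b$, define the *shifts*

$$z_k=\frac{1-\gamma\rho^k}{1-\gamma}\qquad(k=0,1,2,\ldots).$$

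They increase from $z_0=1$ to the limit $z_\infty=1/(1-\gamma)\le B$. Let $Z_k=[z_k,z_{k+1}]$ and $Z_\infty=[z_\infty,B]$.

**The strategy $S_b$.** In iteration $i\in\mathbb Z$, the searcher walks out to distance $b^i$ on ray $i \bmod m$, and then returns directly to $O$. On the outward leg, for every finite $k\ge0$, it traverses the interval $b^iB^{-k-1}Z_k$ three times: outwards, back, and outwards again.

These intervals do not overlap, since the $k$-th one lies between $b^iB^{-k-1}$ and $b^iB^{-k}$. To obtain a trajectory as in Section 2, we omit the iterations with $b^i\le1$ and the reversals on intervals contained in $[0,1]$. This removes no visit to a possible target and delays none. It therefore suffices to analyze the full, self-similar trajectory.

The reversals on ray 0 take place at the shifted geometric sequences $(z_kB^i)_{i\in\mathbb Z}$. A target between the $k$-th and the $(k+1)$-st sequence receives two additional visits, once, in the $k$-th iteration on its ray after the one that first reaches it. Thus the targets that were missed most narrowly are helped earliest.

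**Lemma 2.** *Let $b$ be admissible, and let $g=\dfrac{2\gamma(1-\rho)}{(1-\gamma)(1-q^2)}$. Then*

$$\mathrm{cr}(S_b)\le\frac{2(A+B-1)}{b-1}+\frac p{1+q}+\max\big\{2pq+q(1+pq)g,\ \ 2pq^3+g\big\}.$$

*Proof.* A triple traversal of $Z_k$ adds $2(z_{k+1}-z_k)=(1-q^2)g\rho^k$ to the length of the walk. Since $\rho/B=q^2$, the reversals of iteration $i$ add in total

$$b^i\sum_{k\ge0}B^{-k-1}(1-q^2)g\rho^k=b^ig/B.$$

Iteration $i$ therefore starts at time $\sigma b^i$ and ends at time $\sigma b^{i+1}$, where

$$\sigma=\frac{2+g/B}{b-1}.$$

By self-similarity, we may assume that the target is on ray 0, with $1<x<B$, and is not a turning point. Let $k\in\{0,1,\ldots,\infty\}$ be such that $x\in Z_k$. For $j\ge0$, *round $j$* is the iteration of depth $B^{j+1}$. The target is visited only in these rounds.

Round $j$ has reversals on the intervals $B^{j-l}Z_l$, for $l\ge0$. Those with $l>j$ lie in $[0,1]$, and together they add $q^2g\rho^j$ to the walk. The one with $l=j$ is $Z_j$, which brings this total to $g\rho^j$. Those with $l<j$ lie beyond $B$. Hence the visits to $x$ are as follows.

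- On the outward leg of round $j$ there is one visit if $j\ne k$, and there are three if $j=k$. Each occurs at a time $\sigma B^{j+1}+x+\Delta$, with $0\le\Delta\le g$. If $k=0$, the very first visit has $\Delta=q^2g$.
- On the return leg of round $j$ there is one visit, at time $\sigma bB^{j+1}-x$.

Accordingly, we write the random detection time as $T+\epsilon x+\Delta$. For a detection on the outward leg of round $j$, we have $(T,\epsilon)=(\sigma B^{j+1},1)$. For a detection on its return leg, we have $(T,\epsilon)=(\sigma bB^{j+1},-1)$ and $\Delta=0$.

First let $k=\infty$, so that there are no additional visits. Then

$$\mathbb E[T]=\sum_{j\ge0}q^{2j}(p+pqb)\,\sigma B^{j+1}=\sigma BA,\qquad \mathbb E[\epsilon]=\sum_{j\ge0}q^{2j}(p-pq)=\frac p{1+q}.$$

Now let $k$ be finite. The target is undetected at the start of round $k$ with probability $q^{2k}$. Conditioned on this event, it is detected in the next two visits with probability $1-q^2$, and then $(T,\epsilon)=(\sigma B^{k+1},1)$. Otherwise, the remaining values of $(T,\epsilon)$ are those of a target without additional visits, from round $k$ on. Their conditional means are $\sigma B^{k+1}A$ and $p/(1+q)$. Comparing with the case $k=\infty$, we obtain

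$$\mathbb E[T]=\sigma BA-q^{2k}(1-q^2)\,\sigma B^{k+1}(A-1)=\sigma BA(1-\gamma\rho^k),$$

$$\mathbb E[\epsilon]=\frac p{1+q}+q^{2k}(1-q^2)\Big(1-\frac p{1+q}\Big)=\frac p{1+q}+2pq^{2k+1}.$$

By the choice of the shifts, $\mathbb E[T]=\sigma BA(1-\gamma)z_k$ for every $k$, including $k=\infty$. Since $x\ge z_k\ge1$, it follows that

$$\frac{E(x)}x\le\sigma BA(1-\gamma)+\frac p{1+q}+2pq^{2k+1}+\mathbb E[\Delta].$$

If $k=0$, then $\mathbb E[\Delta]\le pq^2g+qg$. If $k\ge1$, then $\mathbb E[\Delta]\le g$ and $q^{2k+1}\le q^3$. This accounts for the maximum in the statement.

It remains to evaluate the first term. The definitions of $g$, $\rho$ and $\gamma$ give

$$(1-\gamma)\Big(B+\frac g2\Big)=B-\frac{\gamma(B-1)}{1-q^2}=\frac{A+B-1}{A}.$$

Therefore $\sigma BA(1-\gamma)=2(A+B-1)/(b-1)$. ∎

On the line, we use the same base as the best monotone strategy.

**Theorem 3.** *Let $m=2$ and $b=2/(1+q)$. For every $p\in(0,1)$, the base $b$ is admissible and $\mathrm{cr}(S_b)\le U(p)$.*

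*Proof.* We have

$$B=\frac4{(1+q)^2},\qquad \rho=\frac{4q^2}{(1+q)^2}<1,\qquad A=\frac p{1-qb}=1+q,\qquad \gamma=pq.$$

The condition $1/(1-\gamma)\le B$ is equivalent to $3p^2\ge0$, so $b$ is admissible. Substitution gives

$$\frac{2(A+B-1)}{b-1}+\frac p{1+q}=\frac8p-5+\frac6{1+q}-2q,\qquad g=\frac{2pq(1+3q)}{(1+q)^2(1+q^3)}.$$

Thus $g\le2pqh$, where $h=(1+3q)/(1+q)^2$. We use two bounds on $h$:

- $h\le9/8$, which is equivalent to $(1-3q)^2\ge0$;
- $h\le1+q-q^2$, which is equivalent to $2q^2\ge q^3+q^4$.

Since $1+pq\le5/4$, the first entry of the maximum in Lemma 2 is at most $2pq(1+\frac{45}{32}q)$. The second is at most $2pq(1+q)$. Both are at most $2pq+3pq^2=2q+q^2-3q^3$, and the theorem follows. ∎

**Corollary 4.** *For every $p\in(0,1)$, we have $C_2(p)\le M(p)-8q/3$. In particular, no monotone strategy is optimal on the line.*

*Proof.* Using $4/(1+q)\ge3-q$, we get

$$M(p)-U(p)=q\Big(\frac4{1+q}-q+3q^2\Big)\ge q(3-2q+3q^2)\ge\frac{8q}3.$$

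The claim follows from Theorem 3 and Proposition 1. ∎

As an illustration, take $p=1/2$. The base is $4/3$, and the shifts are $1,\frac{32}{27},\frac{308}{243},\ldots$, with limit $\frac43$. The ratio drops from $M(1/2)=49/3$ to at most $119/8$.

## 4 Detection probability is close to 1

We next examine a sensor that rarely fails. The upper bound of Theorem 3 can be written as

$$U(p)=9+2q+q^2\Big(\frac8p+\frac6{1+q}+1-3q\Big). \tag{2}$$

We will prove that no deterministic strategy improves on the coefficient of $q$. Informally, a searcher that enters new ground has two options. It can recheck the first stretch immediately, which delays the rest of the search. Or it can leave that stretch unchecked until it turns back, which hurts the targets there.

**Notation for the lower bound.** Fix a deterministic strategy on the line with $\mathrm{cr}(S)\le C<\infty$. Group the moments at which it reaches new points beyond distance 1 into maximal runs on the same side of $O$. We call these runs *phases*. There are infinitely many phases, and they alternate between the two sides.

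Phase $i\ge1$ extends the explored part of its side from distance $x_{i-2}$ to distance $x_i$, where $x_{-1}=x_0=1$. It starts at time $s_i$ at the point $x_{i-2}$, and it ends at time $e_i$ at the point $x_i$. The motion within and between phases is otherwise arbitrary.

A point of $(x_{i-2},x_i)$ on this side that is not a turning point is visited an odd number of times during $[s_i,e_i]$. We call it *single* if this number is one. All non-turning points sufficiently close to $x_i$ are single. Let $y_i\ge x_{i-2}$ be the infimum of the single points of phase $i$. Finally, define

$$\kappa=\frac{C-3}2,\qquad v_i=\frac{s_i-3x_{i-2}-2x_{i-1}}2.$$

**Lemma 5.** *For every $i\ge1$,*

$$\kappa x_{i-2}\ge v_i+x_{i-1}, \tag{3}$$

$$(\kappa+q)y_i\ge v_i+x_{i-1}+qx_i, \tag{4}$$

$$v_{i+1}\ge v_i+y_i. \tag{5}$$

*Proof.* A target just beyond $x_{i-2}$ is not visited before time $s_i$. Hence $s_i\le Cx_{i-2}$, which is (3).

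Let $x$ be a single point of phase $i$. From time $t_1(x)$ until time $e_i$, the searcher stays beyond $x$. Therefore every non-turning point of $(x_{i-2},y_i)$ is visited at least three times during $[s_i,t_1(x)]$. It follows that

$$t_1(x)\ge s_i+3(y_i-x_{i-2})+(x-y_i).$$

Moreover, $e_i\ge t_1(x)+x_i-x$ and $t_2(x)\ge e_i+x_i-x$. By (1),

$$Cx\ge E(x)\ge pt_1(x)+qt_2(x)\ge t_1(x)+2q(x_i-x).$$

Letting $x$ tend to $y_i$ through single points, we obtain

$$Cy_i\ge s_i+3(y_i-x_{i-2})+2q(x_i-y_i),$$

which is (4).

Between phases $i$ and $i+1$, the searcher must travel from $x_i$ to the point $x_{i-1}$ on the other side. Hence

$$s_{i+1}\ge e_i+x_i+x_{i-1}\ge s_i+3(y_i-x_{i-2})+(x_i-y_i)+x_i+x_{i-1},$$

which is (5). ∎

**Theorem 6.** *Every deterministic strategy on the line has competitive ratio greater than $9+2pq$. Consequently, $C_2(p)=9+2q+O(q^2)$ as $q\to0$.*

*Proof.* Suppose that some strategy has ratio at most $C=9+2pq$, so that $\kappa=3+q-q^2$. We have $v_1\ge-2$ and $y_i\ge1$ for all $i$. By (5), the sequence $(v_i)$ is increasing, and $v_i>0$ for $i\ge4$. Let

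$$z=\inf_{i\ge4}\frac{v_{i+1}}{v_i}\ge1.$$

Applying (3) repeatedly, we find that for $i\ge2$,

$$x_i\ge\sum_{l\ge0}\frac{v_{i+2+l}}{\kappa^{l+1}}\ge v_{i+2}\sum_{l\ge0}\frac{z^l}{\kappa^{l+1}}.$$

Thus $z<\kappa$ and $x_i\ge v_{i+2}/(\kappa-z)$. Combining this with (4), (5) and $v_{i+2}\ge zv_{i+1}$, we get, for $i\ge4$,

$$(\kappa+q)(v_{i+1}-v_i)\ge v_i+\frac{1+qz}{\kappa-z}\,v_{i+1}.$$

We divide by $v_{i+1}$ and use $\sup_{i\ge4}v_i/v_{i+1}=1/z$. This yields

$$\kappa+q-\frac{1+qz}{\kappa-z}\ge\frac{\kappa+q+1}z,$$

or, after clearing denominators,

$$(\kappa+2q)z^2-(\kappa+q)(\kappa+1)z+\kappa(\kappa+q+1)\le0.$$

The discriminant of this quadratic must therefore be nonnegative. However, for $\kappa=3+q-q^2$ it equals

$$-11q^2-46q^3-13q^4+28q^5+3q^6-6q^7+q^8.$$

This is negative, since its positive terms sum to at most $32q^3$. The contradiction proves the first claim, and the second follows from (2). ∎

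## 5 Detection probability is close to 0

We now consider a sensor that rarely succeeds. The upper bound of Theorem 3 can also be written as

$$U(p)=\frac8p-4+p\Big(\frac3{1+q}+2+2q+3q^2\Big)\le\frac8p-4+\frac{17}2p. \tag{6}$$

The inequality holds because the expression in parentheses is convex in $q$, with values $5$ and $17/2$ at $q=0$ and $q=1$.

In this regime the reversals in old ground do almost all of the work. The interval $Z_0$ has length $O(p^2)$, whereas the intervals $Z_k$ with $k$ finite together fill all but an $O(p)$ fraction of $[1,B]$, which has length about $p$.

The matching lower bound holds on every star, and it also applies to randomized strategies.

**Theorem 7.** *For every $m\ge1$ and $p\in(0,1)$,*

$$R_m(p)\ge\frac{m(1+\sqrt q)^2}p=\frac{4m}p-2m-\frac{mp}{(1+\sqrt q)^2}.$$

*Proof.* Fix a real $K>1$, an integer $n\ge1$, and a deterministic trajectory. Let $\Omega$ be the set of triples consisting of a ray, a distance $x\in(1,K)$, and an index $k\in\{1,\ldots,n\}$. We equip $\Omega$ with Lebesgue measure in $x$ and counting measure in the other two coordinates. We regard $t=t_k(x)$ as a function on $\Omega$.

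Let $\mu(\tau)$ be the measure of the set on which $t\le\tau$. The searcher has unit speed, so $\mu(\tau)\le\tau$. Also, $\mu(\tau)\le mnK$, and $\mu(\tau)=0$ for $\tau\le1$. Hence

$$\int_\Omega\frac1t=\int_1^\infty\frac{\mu(\tau)}{\tau^2}\,d\tau\le1+\ln(mnK).$$

Let $w_n=\sum_{k=1}^n\sqrt{pq^{k-1}}$. From (1) and the Cauchy–Schwarz inequality, we obtain

$$\sum_{\text{rays}}\int_1^K\frac{E(x)}{x^2}\,dx\ \ge\ \int_\Omega\frac{pq^{k-1}t}{x^2}\ \ge\ \frac{\big(\int_\Omega\sqrt{pq^{k-1}}/x\big)^2}{1+\ln(mnK)}\ =\ \frac{(mw_n\ln K)^2}{1+\ln(mnK)}.$$

If $t$ is infinite on a set of positive measure, the resulting bound holds trivially.

This bound is valid for every trajectory, so it is also valid in expectation for a randomized strategy. If that strategy has ratio $C$, the expectation of the left-hand side is at most $Cm\ln K$. Letting $K\to\infty$ gives $C\ge mw_n^2$. Letting $n\to\infty$ then gives

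$$C\ge\frac{mp}{(1-\sqrt q)^2}=\frac{m(1+\sqrt q)^2}p.$$

The equality in the statement follows from $(1+\sqrt q)^2+(1-\sqrt q)^2=4-2p$. ∎

Together with (6), this gives the following bounds on the line.

**Corollary 8.** *For every $p\in(0,1)$,*

$$\frac8p-4-2p\ \le\ R_2(p)\ \le\ C_2(p)\ \le\ \frac8p-4+\frac{17}2p.$$

Randomization therefore improves the optimal ratio by only an additive $O(p)$. In contrast, with a perfect sensor it lowers the ratio from 9 to about 4.59 [7, 14].

### 5.1 $m$-ray search

The same construction matches Theorem 7 on every star, including the half-line.

**Theorem 9.** *For all $m\ge1$ and $0<p\le1/2$, both $C_m(p)$ and $R_m(p)$ equal $4m/p-2m+O(mp)$, where the implied constant is absolute.*

*Proof.* By Theorem 7, it suffices to bound $C_m(p)$ from above. Choose $b=q^{-1/m}$. Then

$$B=\frac1q,\qquad \rho=q,\qquad A=1+qb,\qquad \gamma=\frac{(1-q^2)qb}{1+qb}.$$

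The inequality $\gamma\le p$ is equivalent to $q^2b\le1$, which holds because $b\le1/q$. Thus $1/(1-\gamma)\le B$, and $b$ is admissible. Moreover,

$$g=\frac{2\gamma}{(1-\gamma)(1+q)}\le\frac{2p}q.$$

Consequently, all terms in Lemma 2 other than the first are $O(p)$. Writing $\alpha=\ln(1/q)$, the first term is

$$\frac{2(qb+1/q)}{b-1}=\frac{2\cosh\big(\alpha-\frac\alpha{2m}\big)}{\sinh\frac\alpha{2m}}\le\frac{4m\cosh\alpha}\alpha.$$

The theorem follows from $\cosh\alpha=1+O(p^2)$ and $1/\alpha=1/p-1/2+O(p)$. ∎

On the half-line, for instance, the optimal ratio is $4/p-2+O(p)$. For comparison, the best monotone strategy on the half-line has ratio $\frac{4+4\sqrt q}{p(1+q)}-1=4/p+O(p)$, as shown in [9], where ratios are normalized by a factor of $p$.
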